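# The mixed quark-gluon condensate from two moments of the effective quark-quark interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ratio $m_0^2=g_s\langle\bar q\,\sigma_{\mu\nu}G_{\mu\nu}q\rangle/\langle\bar qq\rangle$ in the global color model without a momentum cutoff and without solving the gap equation. At leading order in $1/N_C$ we derive an exact expression for any positive covariant gluon 2-point function, including the Landau gauge. It implies two-sided bounds in terms of the integrated strength $I$ of the interaction and its mean squared momentum $K$. In the Feynman-like gauge $\frac32I\le m_0^2\le\frac32I+2K$, at any temperature in the chirally broken phase. In the Landau gauge $m_0^2\ge\frac43I$ and $|m_0^2-\frac32I|\le2K+2\sqrt{IK/3}$. For published Gaussian interactions the bounds fix $m_0^2$ to better than one percent in the best case, and they always place it above $2\,\mathrm{GeV}^2$.

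---

Vacuum condensates carry the nonperturbative information in QCD sum rules [1]. After $\langle\bar qq\rangle$, the lowest one that breaks chiral symmetry is the mixed condensate, usually written as

$$g_s\langle\bar q\,\sigma_{\mu\nu}G_{\mu\nu}\,q\rangle=m_0^2\,\langle\bar qq\rangle .\tag{1}$$

Its size remains uncertain. Sum rules favor $m_0^2\approx0.8\,\mathrm{GeV}^2$ [2,3], the instanton liquid gives about $1.4\,\mathrm{GeV}^2$ [4], and a quenched lattice calculation gives the bare value $2.5\,\mathrm{GeV}^2$ [5].

Meissner [6] showed how to compute this condensate in the global color model (GCM) [7]. He reduced it to an integral over the quark dressing functions in the Feynman-like gauge, which he evaluated numerically up to a cutoff of $1\,\mathrm{GeV}^2$. The sensitivity to this cutoff was pointed out in refs. [8,9]. Zhang and Zhao [10] extended the formula to finite temperature and evaluated it for the $\delta$-function interaction of ref. [11]. They found a constant $m_0^2$ and left interactions of finite width open. Related numerical studies treat the nonlocal condensate [12] and the quark virtuality [13] with the gluon field omitted from the covariant derivative. Recently, planar gluon insertions in the Landau gauge were shown to restore an equation-of-motion sum rule for the pion [14].

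In this letter we extend Meissner's formula to all covariant gauges and then eliminate the quark propagator from it, with a controlled error. The main results are eqs. (16), (17) and (24). We use the operator definition of refs. [6,9,10], whose value in the Wigner phase is zero. The subtraction of individual propagators in ref. [8] defines a different quantity, which we do not consider.

For massless quarks the Euclidean partition function of the GCM is

$$\mathcal Z=\int\mathcal Dq\,\mathcal D\bar q\,\mathcal DA\;e^{-\int\bar q\,\gamma\cdot(\partial-ig_sA)q-\frac12\iint AD^{-1}A}.\tag{2}$$

We allow any color-diagonal gluon 2-point function

$$D_{\mu\nu}(k)=D_T(k^2)\,(\delta_{\mu\nu}-\hat k_\mu\hat k_\nu)+D_L(k^2)\,\hat k_\mu\hat k_\nu,\qquad D_T,D_L\ge0 .$$

With $\int_k=\int d^4k/(2\pi)^4$ and $C_F=(N_C^2-1)/2N_C$, define

$$I=C_F\int_kg_s^2D_{\mu\mu},\qquad K=\frac{C_F}{I}\int_kk^2g_s^2D_{\mu\mu},\qquad\eta(k^2)=\frac{D_T-D_L}{3D_T+D_L}.\tag{3}$$

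The strength $I$ is the leading-order dimension-two condensate $g_s^2\langle A^a_\mu A^a_\mu\rangle/2N_C$ [9]. We assume for now that $I$ and $K$ are finite and positive. Let $\eta_0=\sup|\eta|\le1$. Then $\eta_0=0$ in the Feynman-like gauge $D_L=D_T$, and $\eta_0=\frac13$ in the Landau gauge $D_L=0$.

The interaction can be written as

$$C_Fg_s^2D_{\mu\nu}=I\rho(k)\left[\tfrac14\delta_{\mu\nu}-\eta\,Q_{\mu\nu}\right],\qquad Q_{\mu\nu}=\hat k_\mu\hat k_\nu-\tfrac14\delta_{\mu\nu},\tag{4}$$

where $\rho$ is an $O(4)$-invariant probability density. We denote the average over $k$ with this density by $\mathrm E$. For a unit vector $n$, the angular averages of $(n\cdot\hat k)^2$ and $(n\cdot\hat k)^4$ are $\frac14$ and $\frac18$. Hence

$$\mathrm E[\eta Q]=0,\qquad\mathrm E|\eta Qn|^2\le\tfrac3{16}\eta_0^2,\qquad\mathrm E(\eta\,nQn)^2\le\tfrac1{16}\eta_0^2,\qquad|nQn|\le\tfrac34 .\tag{5}$$

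At leading order in $1/N_C$, with $C_Fg_s^2D$ fixed, the quark propagator $S$ obeys the rainbow Dyson-Schwinger equation. We put $s=p^2$, $n=p/|p|$ and

$$S^{-1}=i\gamma\cdot p\,A+B,\qquad S=w-i\gamma\cdot Z,$$

$$P=|p|A,\qquad X=P^2+B^2,\qquad w=B/X,\qquad Z_\mu=p_\mu A/X .$$

A prime will mean evaluation at $p-k$. The gap equation is then

$$B=I\,\mathrm E\,w',\qquad P=|p|+\tfrac12H+\epsilon,\tag{6}$$

where

$$H=I\,\mathrm E[n\cdot Z'],\qquad\epsilon=2I\,\mathrm E[\eta\,nQZ'].\tag{7}$$

We consider any $O(4)$-covariant solution with $B\ge0$, with $X>0$ almost everywhere, and with a finite nonzero quark condensate $\langle\bar qq\rangle=-4N_C\int_pw$. No further property of the solution is assumed.

The condensate defines a normalized average, $\langle F\rangle_w=\int_pwF\big/\int_pw$. Since $\rho$ is even, the first of eqs. (6) gives $I\int_pw\,\mathrm EF'=\int_pBF$, that is,

$$\langle I\,\mathrm EF'\rangle_w=\langle XF\rangle_w .\tag{8}$$

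This use of the scalar part of the equation as a weight is familiar from the Dyson equation of random matrix theory [15]. Taking $F=1$ and $F=w^2+Z^2=1/X$, we obtain the sum rules

$$\langle P^2+B^2\rangle_w=I,\qquad I^2\langle\mathrm E[w'^2+Z'^2]\rangle_w=I .\tag{9}$$

Together with eq. (6), they show that $B$, $P$, $I\,\mathrm E|Z'|$ and $|p|$ all have finite mean squares. After the Dirac trace, each integrand in the mixed condensate is bounded by $w$ times a quadratic form in these four quantities. All integrals therefore converge absolutely, and loop momenta may be relabeled.

We now turn to the mixed condensate. Let $a_\mu=g_sA_\mu$, $\Pi_\mu=p_\mu-a_\mu$, $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and $\sigma_{\mu\nu}=-i\gamma_{\mu\nu}$. Then

$$g_s\sigma_{\mu\nu}G_{\mu\nu}=-2\gamma_{\mu\nu}\Pi_\mu\Pi_\nu=2\left[\Pi^2-(\gamma\cdot\Pi)^2\right],$$

which fixes our sign convention. If $R$ is the quark propagator in a given gluon field, $m_0^2$ is the ratio of the averages of $-2\,\mathrm{Tr}[\gamma_{\mu\nu}\Pi_\nu R\,\Pi_\mu]$ and $\mathrm{Tr}R$.

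The explicit gluon fields are removed by Gaussian integration, as in ref. [6]. Define

$$V_\mu=C_F\int_kg_s^2D_{\mu\nu}S'\gamma_\nu,\qquad\tilde V_\mu=C_F\int_kg_s^2D_{\mu\nu}\gamma_\nu S' .$$

The planar contractions are

$$\langle a_\mu R\rangle=iV_\mu S,\qquad\langle Ra_\mu\rangle=iS\tilde V_\mu,\qquad\langle a_\nu Ra_\mu\rangle=-V_\nu S\tilde V_\mu+C_F\int_kg_s^2D_{\mu\nu}S' .$$

The last term is symmetric in $\mu,\nu$ and drops out. With $W_\mu=p_\mu-iV_\mu$ and $\tilde W_\mu=p_\mu-i\tilde V_\mu$ we are left with

$$4m_0^2\int_pw=-2\int_p\mathrm{tr}\,[\gamma_{\mu\nu}W_\nu S\tilde W_\mu].\tag{10}$$

In the Feynman-like gauge $V_\mu$ is determined algebraically by the self-energy, which is the simplification used in ref. [6]. In other gauges it contains two more functions. These can be taken to be $\epsilon$ and

$$b=-\tfrac43I\,\mathrm E[\eta\,(nQn)\,w'].\tag{11}$$

By eqs. (5) and (6), $b=\beta B$ with $|\beta|\le\eta_0$. We set $\beta=0$ where $B=0$.

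To evaluate the trace, let $J=i\gamma\cdot n$ and $\gamma^\perp_\mu=\gamma_\mu-n_\mu\gamma\cdot n$. Since $J^2=-1$, real linear combinations $z$ of $1$ and $J$ behave as complex numbers. They satisfy $\mathrm{tr}\,z=4\,\mathrm{Re}\,z$ and $\gamma_\mu^\perp z\gamma_\mu^\perp=3\bar z$, and in this notation $S^{-1}=B+JP$. Invariance under rotations about $n$ gives

$$V_\mu=z_Ln_\mu\gamma\cdot n+z_T\gamma^\perp_\mu,\qquad\tilde V_\mu=z_Ln_\mu\gamma\cdot n+\gamma^\perp_\mu z_T .$$

The coefficients follow from $n_\mu V_\mu$ and from $\gamma_\mu V_\mu=B+J(\frac12H+\epsilon)$:

$$z_L=\frac{B+3b}4-J\Big(\frac H4-\frac\epsilon2\Big),\qquad z_T=\frac{B-b}4-J\Big(\frac H4+\frac\epsilon6\Big).\tag{12}$$

With $y=z_L+J|p|$, the gap equation reads $y+3\bar z_T=S^{-1}$. Moreover,

$$\gamma_\mu W_\mu=\tilde W_\mu\gamma_\mu=-iS^{-1},\qquad\mathrm{tr}\,[W_\mu S\tilde W_\mu]=-4\,\mathrm{Re}\,[(y^2+3\bar z_T^2)S].$$

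We insert $\gamma_{\mu\nu}=\gamma_\mu\gamma_\nu-\delta_{\mu\nu}$ and use $y^2+3\bar z_T^2=\frac14(y+3\bar z_T)^2+\frac34(y-\bar z_T)^2$. This gives

$$-2\,\mathrm{tr}\,[\gamma_{\mu\nu}W_\nu S\tilde W_\mu]=6\,\mathrm{Re}\,[S^{-1}-(y-\bar z_T)^2S].\tag{13}$$

From eqs. (6) and (12),

$$y-\bar z_T=b+Jv,\qquad v=|p|-\tfrac12H+\tfrac13\epsilon=P-H-\tfrac23\epsilon .\tag{14}$$

Since $S=(B-JP)/X$, the right side of eq. (13) equals

$$6w\left[X+v^2-b^2-2\beta vP\right]=6w\left[(1-\beta^2)X+(v-\beta P)^2\right].\tag{15}$$

Using $\langle X\rangle_w=I$, we arrive at the exact expression

$$\boxed{\,m_0^2=\tfrac32\left[I+\langle v^2-b^2-2\beta vP\rangle_w\right]\,}\tag{16}$$

The second form in eq. (15) gives at once

$$\boxed{\,m_0^2\ge\tfrac32(1-\eta_0^2)\,I\,}\tag{17}$$

Thus $m_0^2\ge\frac32I$ in the Feynman-like gauge and $m_0^2\ge\frac43I$ in the Landau gauge. The first bound cannot be improved. For the $\delta$-function interaction one has $A=2$ wherever $B\ne0$ [11], so $v=0$ there and equality holds. The proof of eq. (17) does not use the finiteness of $K$.

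It remains to bound the average in eq. (16). For this we introduce the mean variances of the propagator under one gluon exchange,

$$\delta_S=I^2\langle\mathrm Ew'^2-(\mathrm Ew')^2\rangle_w,\qquad\delta_V=I^2\langle\mathrm E|Z'|^2-|\mathrm EZ'|^2\rangle_w .$$

We have $I\,\mathrm Ew'=B$ and $I\,\mathrm EZ'=Hn$. Subtracting the two sum rules (9) therefore gives

$$\langle P^2-H^2\rangle_w=\delta_S+\delta_V .\tag{18}$$

A third sum rule follows from eq. (8) with $F=p\cdot Z$, for which $XF=|p|P$:

$$Y\equiv\langle|p|(P-H)\rangle_w=-\langle I\,\mathrm E[k\cdot Z']\rangle_w .\tag{19}$$

We can also evaluate $Y$ by inserting $|p|=P-\frac12H-\epsilon$ from the gap equation. The identity

$$(P-\tfrac12H-\epsilon)(P-H)=\tfrac34v^2-\tfrac13\epsilon^2+\tfrac14(P^2-H^2)$$

and eq. (18) give

$$4Y=3\langle v^2\rangle_w-\tfrac43\langle\epsilon^2\rangle_w+\delta_S+\delta_V .\tag{20}$$

Now fix $p$ and regard $k_\mu$ and $\eta(Qn)_\mu$ as vector-valued functions of $k$. Both have zero mean. They are orthogonal with respect to $\mathrm E$, because the first is odd and the second is even. Their squared norms are $K$ and at most $\frac3{16}$. Bessel's inequality, applied to $I(Z'-\mathrm EZ')$, yields

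$$I^2\left(\mathrm E|Z'|^2-|\mathrm EZ'|^2\right)\ge\frac{(I\,\mathrm E[k\cdot Z'])^2}K+\frac43\epsilon^2 .$$

If $\eta$ vanishes identically, then $\epsilon=0$ and only the first function is needed. Averaging over $p$ and using eq. (19), we find

$$\delta_V\ge\frac{Y^2}K+\frac43\langle\epsilon^2\rangle_w .\tag{21}$$

When this is inserted into eq. (20), the terms in $\epsilon$ cancel:

$$3\langle v^2\rangle_w+\delta_S\le4Y-\frac{Y^2}K\le4K .\tag{22}$$

The last member no longer depends on the quark propagator.

In eq. (11) we may replace $w'$ by $w'-\mathrm Ew'$. The Cauchy-Schwarz inequality and eq. (5) then give $\langle b^2\rangle_w\le\eta_0^2\delta_S/9$. Together with eq. (22) and $\langle P^2\rangle_w\le I$, this implies

$$\langle v^2\rangle_w\le\tfrac43K,\qquad\langle b^2\rangle_w\le\tfrac49K,\qquad|\langle\beta vP\rangle_w|\le\eta_0\sqrt{\tfrac43IK}.\tag{23}$$

Inserting these estimates into eq. (16), we obtain

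$$\boxed{\,\left|m_0^2-\tfrac32I\right|\le2K+2\sqrt3\,\eta_0\sqrt{IK}\,}\tag{24}$$

Hence $m_0^2/I\to\frac32$ in every gauge as $K/I\to0$, whatever the shape of the interaction. In the Feynman-like gauge, eqs. (17) and (24) combine to

$$\tfrac32I\le m_0^2\le\tfrac32I+2K .\tag{25}$$

Eq. (25) also holds at finite temperature. Take $D_{\mu\nu}=\delta_{\mu\nu}D$ with $D\ge0$ even in $k$, and replace the energy integrals by Matsubara sums. Then $H_\mu=I\,\mathrm EZ'_\mu$, $P_\mu=p_\mu+\frac12H_\mu$ and $v_\mu=P_\mu-H_\mu$ need not be parallel to $p_\mu$. With $C=\frac14(\gamma\cdot H-iB)$ we have

$$W_\mu=v_\mu+\gamma_\mu C,\qquad\tilde W_\mu=v_\mu+C\gamma_\mu,\qquad\gamma\cdot v+4C=-iS^{-1}.$$

It follows that $\tilde W_\mu W_\mu=\frac34v^2-\frac14S^{-2}$, so the integrand on the right of eq. (10) is again $6w(X+v^2)$. Eqs. (8), (9) and (18)–(22) hold with scalar products and $\epsilon=0$, since in this gauge they require only that $\rho$ be even.

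Therefore $m_0^2(T)$ lies between $\frac32I(T)$ and $\frac32I(T)+2K(T)$ throughout the broken phase. Provided $I$ and $K$ stay finite and $I$ stays positive at a continuous transition, the two condensates vanish there at the same rate. This proves, for interactions of finite width, the common critical behavior found in ref. [10] for the $\delta$ function. Similar behavior has been seen in quenched lattice QCD [16].

We next compare with the original formula at zero temperature. In our notation, eq. (25) of ref. [6] reads

$$m_0^2(\kappa)=\left\langle3s(2-A)+\tfrac32\kappa\,[2sA(A-1)+B^2]\right\rangle_w,\qquad\kappa=\tfrac98 .\tag{26}$$

Here $\kappa=N_C^2/(N_C^2-1)$ is the ratio of the color factor $C_FN_C/2$ of the commutator term to its planar value $C_F^2$. The difference $\kappa-1$ has the same order as the crossed diagrams omitted from the gap equation. For $\eta=0$ we have $v=|p|(2-A)$ and $Y=\langle s(2-A)\rangle_w$, and eq. (26) with $\kappa=1$ agrees with eq. (16).

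The bounds carry over to $\kappa=\frac98$. With no cutoff,

$$m_0^2(\tfrac98)=\tfrac{27}{16}\left(I+\langle v^2\rangle_w\right)-\tfrac38Y=\tfrac{27}{16}\left\langle X+s(A-2)(A-\tfrac{16}9)\right\rangle_w .$$

By eq. (22), the first form is at most $\frac{27}{16}I+\frac{15}8Y-\frac9{16}Y^2/K$, which we maximize over $Y$. In the second form we use $(A-2)(A-\frac{16}9)\ge-A^2/288$ and $sA^2\le X$. The result is

$$\tfrac{861}{512}I\le m_0^2(\tfrac98)\le\tfrac{27}{16}I+\tfrac{25}{16}K .\tag{27}$$

The value found in ref. [10] for the $\delta$ function is $\frac{27}{16}I$.

If $I$ is infinite, then so is $\int_pB=I\int_pw$. The integrand of the mixed condensate is bounded below by a positive multiple of $B$, both in eq. (15) for $\eta_0<1$ and in eq. (26). The condensate then diverges when the cutoff is removed. This applies to the first and third interactions of ref. [6], whose finite values are therefore tied to the cutoff.

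There is also a restriction that involves no parameter of the interaction. Suppose $A\ge1$ in the Feynman-like gauge. This is automatic if $A>0$ and $D$ is nonincreasing: in eq. (7), pair each momentum $p-k$ with its mirror image in the hyperplane orthogonal to $n$, which shows that $H\ge0$. For $\kappa\ge1$, eq. (26) then gives

$$m_0^2(\kappa)=\left\langle3s+3s(A-1)(\kappa A-1)+\tfrac32\kappa B^2\right\rangle_w\ge3\langle s\rangle_w ,$$

and in addition $w\le1/(2\sqrt s)$. Define $s_0$ by $\int ds\,sw=\frac13s_0^{3/2}$. Then

$$\int ds\,(s-s_0)\,sw\ge\tfrac12\int_0^{s_0}ds\,(s-s_0)\sqrt s ,$$

so $\langle s\rangle_w\ge\frac35s_0$. Since $|\langle\bar qq\rangle|=(N_C/4\pi^2)\int ds\,sw$, we conclude that

$$m_0^2\ge\frac95\left(\frac{12\pi^2}{N_C}\,|\langle\bar qq\rangle|\right)^{2/3}.\tag{28}$$

This remains true if both condensates are cut off at the same value of $s$. For $N_C=3$ and $\langle\bar qq\rangle=-(220\,\mathrm{MeV})^3$ it requires $m_0^2>1.0\,\mathrm{GeV}^2$. No interaction in this class can reproduce that quark condensate together with $m_0^2=0.8\,\mathrm{GeV}^2$.

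In tables 1 and 2 we apply the bounds to

$$g_s^2D_T(k^2)=3\pi^2\frac{\chi^2}{\Delta^2}\,e^{-k^2/\Delta},\qquad C_F=\tfrac43 .\tag{29}$$

For this interaction $K=2\Delta$, while $I=\chi^2$ in the Feynman-like gauge and $I=\frac34\chi^2$ in the Landau gauge. The parameters were fitted to pion properties in the cited papers. Our intervals are evaluations of the closed formulas above, rounded outward.

**Table 1.** Allowed values of $m_0^2$ in $\mathrm{GeV}^2$ in the Feynman-like gauge, for the parameters of ref. [6]. The last column is the ratio of the two condensates tabulated there with a cutoff of $1\,\mathrm{GeV}^2$.

| $\Delta\ [\mathrm{GeV}^2]$ | $\chi\ [\mathrm{GeV}]$ | $\kappa=1$, eq. (25) | $\kappa=\frac98$, eq. (27) | ref. [6] |
|---|---|---|---|---|
| 0.200 | 1.55 | 3.60 – 4.41 | 4.04 – 4.68 | 2.94 |
| 0.020 | 1.39 | 2.89 – 2.98 | 3.24 – 3.33 | 3.19 |
| 0.002 | 1.23 | 2.269 – 2.278 | 2.544 – 2.560 | 2.79 |

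**Table 2.** Allowed values of $m_0^2$ in the Landau gauge at leading order in $1/N_C$, from eqs. (17) and (24). The last row is the infrared Qin-Chang interaction [17] with the parameters of ref. [14].

| parameters | $\Delta\ [\mathrm{GeV}^2]$ | $I\ [\mathrm{GeV}^2]$ | $m_0^2\ [\mathrm{GeV}^2]$ |
|---|---|---|---|
| ref. [12], set 1 | 0.002 | 1.470 | 2.10 – 2.31 |
| ref. [12], set 2 | 0.010 | 1.825 | 2.47 – 3.00 |
| ref. [12], set 3 | 0.020 | 1.872 | 2.49 – 3.21 |
| refs. [14,17] | 0.250 | 2.205 | 2.94 – 5.53 |

For the broadest interaction in table 1, the cutoff value of ref. [6] lies at least 27% below the full value of the same formula. For the intermediate one it is within 2% of our interval. For the narrowest it lies 9% above the interval. We have not repeated that numerical calculation and cannot identify the cause of this difference.

Every interval lies above $2\,\mathrm{GeV}^2$. These interactions thus give a ratio much closer to the bare lattice value [5] than to the sum rule value. The agreement with sum rules reported in ref. [6] concerns the fifth root of the mixed condensate and does not extend to $m_0^2$. In the Landau gauge, eq. (17) shows that $m_0^2=0.8\,\mathrm{GeV}^2$ would require $I\le0.6\,\mathrm{GeV}^2$, less than half of any strength in table 2.

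These are statements about the truncation. Its normalization scale is set implicitly by $D_{\mu\nu}$, and we have not matched it to a renormalization scheme of QCD. The intervals are wide when $K$ is not small compared with $I$, and we do not know whether the Landau gauge constant $\frac43$ is optimal.

To summarize, we have derived the mixed condensate of the GCM for any positive covariant gluon 2-point function. Three sum rules of the gap equation fix $m_0^2$ at $\frac32$ times the integrated strength of the interaction, with an explicit error that vanishes with its width. The result needs neither a cutoff on the quark momentum nor a solution for the quark propagator. In the Feynman-like gauge the lower bound is sharp, and both bounds persist up to the chiral transition.
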